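\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}

\title{Maximum chordal subgraphs of random graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Krivelevich and Zhukovskii on the maximum size of a chordal subgraph of $G(n,p)$, $p=\mathrm{const}$, with the same error term. We also shorten the proof of its counterpart for $p=n^{-\alpha+o(1)}$.
\end{abstract}

\section{Introduction}

A graph is {\it chordal} if all its induced cycles are triangles. Erd\H{o}s and Laskar~\cite{EL} asked how large a chordal subgraph must exist in a graph with given numbers of vertices and edges, and Gishboliner and Sudakov~\cite{GS} solved this problem asymptotically. Its random version, raised by Gishboliner, concerns the maximum number $X_n$ of edges in a chordal subgraph of the binomial random graph $G_n\sim G(n,p)$ on $[n]:=\{1,\ldots,n\}$. The asymptotics of $X_n$ were found by Krivelevich and Zhukovskii~\cite{KZ}. The purpose of this note is to prove their result in a simpler way.\\

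Let $p=\mathrm{const}\in(0,1)$. The answer involves the root $\gamma\in(\max\{1,2p\},2)$ of
$$
\gamma\ln\frac{2}{\gamma}+(2-\gamma)\ln\frac{2}{2-\gamma}=(2-\gamma)\ln\frac{1}{1-p}-(1-\gamma)\ln\frac{1}{p}.
$$
Throughout, $a:=\gamma/2$. Halving both sides and exponentiating turns this equation into
\begin{equation}
\left(\frac{p}{a}\right)^{a}\left(\frac{1-p}{1-a}\right)^{1-a}=\sqrt{p}.
\label{eq:a}
\end{equation}
On $(p,1)$, the left-hand side of~\eqref{eq:a} decreases in $a$ from $1$ to $p$ and exceeds $p^a$. So there is exactly one root $a\in(p,1)$, and it is greater than $1/2$.

\begin{theorem}[Krivelevich, Zhukovskii~\cite{KZ}]
For every constant $p\in(0,1)$, whp\footnote{An event holds whp if its probability is $1-o(1)$ as $n\to\infty$. Implicit constants may depend on the constant $p$ or $\alpha$. The base of the inner logarithm in Theorem~\ref{th:dense} is immaterial.}
$$
\left|X_n-\gamma n\log_{1/p}n\right|\leq 10n\log_{1/p}\log n.
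$$
\label{th:dense}
\end{theorem}

The proof in~\cite{KZ}, which is the only one we know of, has three technical ingredients. Our proof, given in Section~\ref{sc:dense}, needs none of them.

\begin{itemize}
\item The upper bound in~\cite{KZ} reduces to connected subgraphs and encodes them by elimination trees decorated with binary vectors. A tree alone does not say which pairs of vertices may be used, so the edges are exposed adaptively and a stochastic domination argument is applied. We record a proper colouring together with the tree. This puts the subgraph inside one of a few {\it deterministic} graphs with $O(n\ln n)$ edges, and a union bound finishes the proof.
\item The lower bound in~\cite{KZ} quotes the fact that whp {\it every} set of $n/\ln^2n$ vertices contains a clique of almost maximum size. This is the main step in Bollob\'{a}s's theorem on the chromatic number~\cite{Bollobas}, and it rests on an exponential tail bound for cliques. We get all the cliques we need from a one-line second moment estimate.
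\item Both bounds in~\cite{KZ} use a second-order expansion of binomial probabilities, derived from Stirling's formula. We look at $\mathrm{Bin}(t,p)$ only near the point $at$, where~\eqref{eq:a} gives an exact identity for every $t$.
\end{itemize}

We keep two ideas from~\cite{KZ}: the subgraph giving the lower bound (disjoint cliques with further vertices attached to them), and the use of last earlier neighbours in the upper bound. Apart from the inequalities of Markov and Chebyshev, the proof of Theorem~\ref{th:dense} quotes only Tur\'{a}n's theorem and the following classical fact~\cite{Dirac},~\cite[Chapter 5]{West}. A graph is chordal if and only if it has a {\it perfect elimination ordering}, that is, a linear order $\prec$ of the vertices in which the earlier neighbours of every vertex form a clique.\\

The second theorem of~\cite{KZ} deals with sparse random graphs. We state it in an equivalent form.

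\begin{theorem}[Krivelevich, Zhukovskii~\cite{KZ}]
Fix $\alpha>0$ and suppose that $p=n^{-\alpha+o(1)}$.
\begin{enumerate}
\item If $2-\frac{1}{r}<\frac{1}{\alpha}<2-\frac{1}{r+1}$ for a positive integer $r$, then $X_n/n\stackrel{\mathbb{P}}\to 2-\frac{1}{r}$.
\item If $\frac{1}{\alpha}\geq 2$, then $X_n/n\stackrel{\mathbb{P}}\to\frac{1}{\alpha}$.
\end{enumerate}
\label{th:sparse}
\end{theorem}

Section~\ref{sc:sparse}, which is not needed for Theorem~\ref{th:dense}, contains a shorter proof of this result too. Section~\ref{sc:remarks} closes the note with two comments.

\section{The dense case: proof of Theorem~\ref{th:dense}}
\label{sc:dense}

\subsection{Preliminaries}

The first claim explains the role of $a$. It is proved by Cram\'{e}r's change of measure.

\begin{claim}
For every positive integer $t$,
$$
\mathbb{P}[\mathrm{Bin}(t,p)\geq at]\leq p^{t/2},\qquad
\mathbb{P}[\mathrm{Bin}(t,p)\geq at-1]=\Omega\left(p^{t/2}/t\right).
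$$
\label{cl:binomial}
\end{claim}

\begin{proof}
Let $\lambda=\frac{a(1-p)}{p(1-a)}>1$. By~\eqref{eq:a}, for every $j\in\{0,\ldots,t\}$,
$$
\frac{\mathbb{P}[\mathrm{Bin}(t,p)=j]}{\mathbb{P}[\mathrm{Bin}(t,a)=j]}=\left(\frac{p}{a}\right)^{j}\left(\frac{1-p}{1-a}\right)^{t-j}=p^{t/2}\lambda^{at-j}.
$$
This ratio is at most $p^{t/2}$ for all $j\geq at$, which gives the first bound. For the second, take the mode $j=\lfloor a(t+1)\rfloor$ of $\mathrm{Bin}(t,a)$. Then $|j-at|<1$, so the ratio is at least $p^{t/2}/\lambda$, while its denominator is at least $1/(t+1)$.
\end{proof}

The second claim supplies disjoint cliques. Applying Tur\'{a}n's theorem to an intersection graph is a known way to pack copies of a fixed graph (see~\cite[Chapter 3]{JLR}), and it works equally well for cliques of logarithmic size.

\begin{claim}
If $k=k(N)\to\infty$ and $k^2p^{-k/2}\leq N$, then whp $G(N,p)$ has at least $N/k^{5/2}$ vertex-disjoint $k$-cliques.
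\label{cl:packing}
\end{claim}

\begin{proof}
Let $Z$ count $k$-cliques, and let $Y$ count ordered pairs of (possibly equal) $k$-cliques with a common vertex. Put $\mu=\mathbb{E}Z$ and $x=k^2/N\leq p^{k/2}$. The proportion of $k$-sets that meet a given $k$-set in $i$ vertices is at most $\binom{k}{i}(k/N)^i\leq x^i/i!$. Hence
$$
\frac{\mathbb{E}Y}{\mu^2}\leq\sum_{i=1}^k\frac{x^i}{i!}\,p^{-\binom{i}{2}}=x\sum_{i=1}^k\frac{\left(xp^{-i/2}\right)^{i-1}}{i!}\leq x\sum_{i=1}^k\frac{1}{i!}<2x.
$$
Disjoint sets are cliques independently, so $\mathrm{Var}\,Z\leq\mathbb{E}Y=o(\mu^2)$. By the inequalities of Chebyshev and Markov, whp $Z\geq\mu/2$ and $Y\leq\sqrt{k}\,x\mu^2/4$.

Tur\'{a}n's theorem says that a graph with $Z$ vertices and average degree $d$ has an independent set of size at least $Z/(d+1)$. In the intersection graph of the $k$-cliques, $d+1=Y/Z$. So whp there are at least $Z^2/Y\geq N/k^{5/2}$ disjoint $k$-cliques.
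\end{proof}

\subsection{Lower bound}
\label{sc:lower}

Let
$$
N=\left\lfloor\frac{n}{\ln n}\right\rfloor,\qquad k=\left\lfloor 2\log_{1/p}\frac{n}{\ln^5n}\right\rfloor,
$$
so that $p^{-k/2}\leq n/\ln^5n$. By Claim~\ref{cl:packing}, whp the set $[N]$ contains $m=\lceil N/k^{5/2}\rceil=\Omega(n/\ln^{7/2}n)$ disjoint $k$-cliques of $G_n$. Condition on the edges inside $[N]$ and fix these cliques.

Call a vertex outside $[N]$ {\it good} if it has at least $ak-1$ neighbours in one of the cliques. By Claim~\ref{cl:binomial}, each clique serves a given vertex with probability $q=\Omega(\ln^4n/n)$, independently of the other cliques. Thus a vertex fails to be good with probability at most $e^{-mq}=e^{-\Omega(\sqrt{\ln n})}=o(1/\ln n)$. By Markov's inequality, whp at most $N$ vertices fail.

Take the $m$ cliques, and join every good vertex to its neighbours in one clique that serves it. This subgraph is chordal, since listing the vertices of the cliques first gives a perfect elimination ordering. Therefore, whp
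\begin{equation}
X_n\geq(n-2N)(ak-1)=\gamma n\log_{1/p}n-5\gamma n\log_{1/p}\ln n-O(n).
\label{eq:lower}
\end{equation}

\subsection{Upper bound}
\label{sc:upper}

Given a perfect elimination ordering, let the {\it parent} $\pi(v)$ be the last of the earlier neighbours of $v$, and set $\pi(v)=v$ if there are none. As the earlier neighbours form a clique,
\begin{equation}
\text{every earlier neighbour $u\neq\pi(v)$ of $v$ is an earlier neighbour of $\pi(v)$.}
\label{eq:parent}
\end{equation}

The next claim is deterministic and is known in substance: it can be derived from the enumeration of $k$-trees by Beineke and Pippert~\cite{BP}, cf.~\cite{BNS}. We prove it directly. The coloured forest in the proof is what Abramsky and Shah~\cite{AS} call a $k$-pebble forest cover.

\begin{claim}
For all positive integers $n,k$, there is a family $\mathcal{F}$ of at most $(kn)^n$ graphs on $[n]$, each with at most $kn$ edges, such that every $K_{k+1}$-free chordal graph on $[n]$ is a subgraph of a member of $\mathcal{F}$.
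\label{cl:family}
\end{claim}

\begin{proof}
Each pair of maps $f:[n]\to[n]$ and $c:[n]\to[k]$ defines a member of $\mathcal{F}$ as follows. For every vertex $v$ and every colour $j\neq c(v)$, join $v$ to the first vertex of colour $j$ in the sequence $v,f(v),f(f(v)),\ldots$, if there is one.

Let $H$ be chordal and $K_{k+1}$-free. In a perfect elimination ordering, each vertex has fewer than $k$ earlier neighbours, so the greedy algorithm gives a proper colouring $c:[n]\to[k]$. Take $f=\pi$, and let $u\prec v$ be adjacent in $H$. By~\eqref{eq:parent}, the sequence $v,\pi(v),\pi(\pi(v)),\ldots$ descends through neighbours of $u$ until it reaches $u$. No neighbour of $u$ has colour $c(u)$, so $u$ is the first vertex of this colour in the sequence. Thus $uv$ is an edge of the graph defined by $(\pi,c)$.
\end{proof}

Now let $k=\lceil 2\log_{1/p}(n\ln^2n)\rceil$, so that $np^{k/2}\leq 1/\ln^2n$. The expected number of $(k+1)$-cliques in $G_n$ is at most $(np^{k/2})^{k+1}=o(1)$. Hence whp every chordal subgraph of $G_n$ lies in a member of $\mathcal{F}$. By Claim~\ref{cl:binomial}, the probability that some member of $\mathcal{F}$ shares at least $akn$ edges with $G_n$ is at most
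$$
(kn)^n\,\mathbb{P}[\mathrm{Bin}(kn,p)\geq akn]\leq\left(knp^{k/2}\right)^n\leq\left(\frac{k}{\ln^2n}\right)^n=o(1).
$$
Therefore, whp
\begin{equation}
X_n<akn=\gamma n\log_{1/p}n+2\gamma n\log_{1/p}\ln n+O(n).
\label{eq:upper}
\end{equation}
Since $\gamma<2$, the bounds~\eqref{eq:lower} and~\eqref{eq:upper} prove Theorem~\ref{th:dense}.\qed

\section{The sparse case: proof of Theorem~\ref{th:sparse}}
\label{sc:sparse}

\subsection{Lower bound}

Following~\cite{KZ}, we cover almost all vertices by copies of a fixed chordal graph, using the result below.

\begin{thm}[Ruci\'{n}ski~\cite{Rucinski}]
Let $\rho>0$, and let $F$ be a fixed graph in which every non-empty set $S$ of vertices spans at most $\rho(|S|-1)$ edges. If $pn^{1/\rho}\to\infty$, then whp $G(n,p)$ has vertex-disjoint copies of $F$ covering $n-o(n)$ vertices.
\label{th:tiling}
\end{thm}

As in~\cite{KZ}, the vertex $i$ of $F$ is joined to some number $x_i$ of its immediate predecessors. Choosing $x_i$ by an explicit formula, rather than recursively, handles all $\alpha$ at once and makes the density condition easy to check.

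\begin{claim}
Let $\rho\geq 2$, or let $\rho=2-1/r$ for a positive integer $r$. For every $m$, there is a chordal graph $F$ on $\{0,\ldots,m\}$ with $\rho m-O_{\rho}(1)$ edges in which every non-empty set $S$ spans at most $\rho(|S|-1)$ edges.
\label{cl:tile}
\end{claim}

\begin{proof}
Put $x_i=\lfloor\rho i\rfloor-\lfloor\rho(i-1)\rfloor\in\{\lfloor\rho\rfloor,\lceil\rho\rceil\}$, and join each $i\in[m]$ to the non-negative numbers among $i-x_i,\ldots,i-1$. This gives $\rho m-O_{\rho}(1)$ edges. Since $i-x_i$ is non-decreasing, the earlier neighbours of each vertex form a clique, so $F$ is chordal.

Split $S$ into maximal intervals of integers, and charge every edge inside $S$ to its larger end. Any $t$ consecutive numbers $x_i$ sum to less than $\rho t+1$. In every interval but the first, the least vertex $i$ is charged at most $x_i-1$, because $i-1\notin S$. So such an interval with $t$ vertices is charged at most $\rho t$.

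It remains to check that the first interval $\{j,\ldots,j+t\}$ is charged at most $\rho t$. The vertex $j$ is not charged, so we may assume $t\geq 1$. If $x_{j+1}\geq 2$, then $j+1$ is charged $1\leq x_{j+1}-1$, and we conclude as before. If $x_{j+1}=1$, then $\rho=2-1/r$ and $r$ divides $j$. In this case $\rho j$ is an integer, so $x_{j+1}+\ldots+x_{j+t}=\lfloor\rho t\rfloor$.
\end{proof}

For any such $\rho<1/\alpha$, Theorem~\ref{th:tiling} shows that whp $X_n/n\geq|E(F)|/(m+1)-o(1)$, and $|E(F)|/(m+1)\to\rho$ as $m\to\infty$. Taking $\rho=2-1/r$ when $\alpha>1/2$, letting $\rho\uparrow 1/\alpha$ when $\alpha<1/2$, and letting $\rho=2-1/r\uparrow 2$ when $\alpha=1/2$, we obtain all the lower bounds in Theorem~\ref{th:sparse}.

\subsection{Upper bound}

First, let $\alpha\leq 1/2$ and $k=\lceil 2/\alpha\rceil+1$. Then $np^{k/2}=o(1)$, so whp $G_n$ is $K_{k+1}$-free. By Claim~\ref{cl:family}, for every fixed $\varepsilon>0$,
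$$
\mathbb{P}[X_n\geq(1/\alpha+\varepsilon)n]\leq o(1)+(kn)^n2^{kn}p^{(1/\alpha+\varepsilon)n}=o(1).
$$

Now let $2-\frac{1}{r}<\frac{1}{\alpha}<2-\frac{1}{r+1}$. We count small subgraphs as in~\cite{KZ}, but use~\eqref{eq:parent} in place of the block decomposition. Call a set of $t+1$ vertices {\it $t$-dense} if it spans at least $2t-1$ edges of $G_n$. For fixed $t$, the expected number of such sets is at most $n^{t+1-\alpha(2t-1)+o(1)}$. This is $o(n)$ for every $t>r$ and, since $\alpha>1/2$, it is $o(1)$ for a large enough constant $t=M>r$. Also, the expected numbers of $4$-cliques and $5$-cliques are $o(n)$ and $o(1)$, respectively. So whp there are no $5$-cliques and no $M$-dense sets, and only $o(n)$ vertices lie in $4$-cliques or in $t$-dense sets with $r<t<M$. Assume that all this holds.

Fix a spanning chordal subgraph $H\subseteq G_n$ with a perfect elimination ordering, and let $d(v)\leq 3$ be the number of earlier neighbours of $v$. Joining every $v$ with $d(v)\geq 2$ to $\pi(v)$ partitions $[n]$ into trees. If $w_1\prec\ldots\prec w_t$ are the vertices of one tree, then $d(w_1)\leq 1$ and $d(w_i)\geq 2$ for $i\geq 2$. By~\eqref{eq:parent} and induction, every earlier neighbour of $w_i$ is one of $w_1,\ldots,w_{i-1}$ or an earlier neighbour of $w_1$. So, if $t\geq 2$, then $w_1$ has exactly one earlier neighbour $w_0$, and $\{w_0,\ldots,w_i\}$ is $i$-dense for every $i\in[t]$. In particular, $t<M$, and the trees with $t>r$ cover $o(n)$ vertices.

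On a tree with $t\leq r$, the numbers $\min\{d(v),2\}$ sum to at most $2t-1\leq(2-1/r)t$. Finally, $d(v)=3$ for only $o(n)$ vertices. Hence $|E(H)|=\sum_v d(v)\leq(2-1/r)n+o(n)$, and Theorem~\ref{th:sparse} follows.\qed

\section{Concluding remarks}
\label{sc:remarks}

A graph has treewidth less than $k$ exactly when it is a subgraph of a $K_{k+1}$-free chordal graph. The union bound in Section~\ref{sc:upper} covers all such subgraphs of $G_n$, and the graph built in Section~\ref{sc:lower} has treewidth at most $2\log_{1/p}n$. So Theorem~\ref{th:dense} remains true if $X_n$ is replaced by the maximum size of a subgraph of treewidth at most $2\log_{1/p}n$.

Krivelevich and Zhukovskii~\cite{KZ} conjectured that, for constant $p$, there is a constant $c$ such that whp $X_n=\gamma n\log_{1/p}n+cn\log_{1/p}\log n+O(n)$. We chose the parameters in~\eqref{eq:lower} and~\eqref{eq:upper} for convenience, and our argument does not settle this conjecture.

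\end{document}
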